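\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tor}{Tor}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}

\title{Exact control on degrees of syzygies of toric ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adapting a sumset construction of Fox, Kravitz, and Zhang, we show that any integers $2 \leq \ell_1<\cdots<\ell_p$ occur as the first $p$ maximal shifts of a homogeneous toric ideal, so subadditivity of syzygies fails for toric ideals. We also show that whether a toric ring is Koszul can depend on the characteristic of the field.
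\end{abstract}

\maketitle

\section{Introduction}

\subsection{The subadditivity problem}

Let $K$ be a field. For a graded quotient $R$ of a standard graded polynomial ring $P$ over $K$, the \emph{maximal shifts} of $R$ are the numbers
$$t_i(R):=\max\{m: \Tor_i^P(R,K)_m \neq 0\}.$$
The subadditivity problem asks which rings satisfy
\begin{equation}\label{eq:subadd}
t_{a+b}(R) \leq t_a(R)+t_b(R).
\end{equation}
Eisenbud, Huneke, and Ulrich~\cite{EHU} proved such an inequality in special cases, and Avramov, Conca, and Iyengar~\cite{ACI} obtained nearly subadditive bounds for Koszul algebras under additional hypotheses. In general \eqref{eq:subadd} is false. Ullery~\cite{Ull} constructed non-reduced rings whose maximal shifts jump at will, and McCullough and Seceleanu~\cite{MS} found Gorenstein counterexamples. For monomial ideals, Herzog and Srinivasan~\cite{HS} proved the case $b=1$, and Adiprasito, Bj\"orner, Hakavuori, Margaritis, and Welker proved the general case.

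\begin{theorem}[\cite{ABHMW}]\label{thm:monomial}
If $I \subseteq P$ is a monomial ideal, then $P/I$ satisfies \eqref{eq:subadd} for all $a,b$.
\end{theorem}

The other main class of ideals with combinatorially described syzygies is that of toric ideals. Call a finite set $A \subseteq \Z^D$ a \emph{configuration} if it lies in an affine hyperplane that misses the origin. Its \emph{toric ring} $K[A]$ is generated by the monomials with exponent vectors in $A$, and its degree-$h$ piece has a basis indexed by the iterated sumset $hA$. We write $K[A]=P/I_A$, where $P$ has one variable for each element of $A$, and call $I_A$ the \emph{toric ideal}. For instance, $t_1(K[A])=2$ means that all additive relations in $A$ follow from those of the form $a_1+a_2=a_3+a_4$.

Does Theorem~\ref{thm:monomial} hold for toric ideals? We know of neither a proof nor a counterexample in the literature; see McCullough's survey~\cite{McC} for the subadditivity problem and its open cases. This paper answers the question in the negative.

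\subsection{Arbitrary shifts}

For an ideal of codimension at least $p$ that contains no linear forms, it is well known that $2 \leq t_1<\cdots<t_p$. (The dual of the first $p$ steps of the minimal free resolution is again a minimal free resolution.) We show that toric ideals obey no other restriction on these numbers.

\begin{theorem}\label{thm:shifts}
Let $p \in \mathbb{N}$, and let $2 \leq \ell_1<\cdots<\ell_p$ be integers. Then there is a configuration $A \subseteq \Z^{p+3}$ such that, over every field $K$,
$$t_i(K[A])=\ell_i$$
for each $1 \leq i \leq p$.
\end{theorem}

Taking $\ell_i=i+1$ for $i<p$ and $\ell_p$ large shows that every instance of \eqref{eq:subadd} fails, and that no weaker bound can replace it.

\begin{corollary}\label{cor:subadd}
For all $a,b \geq 1$, there are toric rings of fixed dimension with $t_i=i+1$ for each $1 \leq i<a+b$ and with $t_{a+b}$ arbitrarily large. In particular, toric ideals generated by quadrics can have minimal first syzygies of arbitrarily large degree.
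\end{corollary}

\subsection{Dependence on the field}

A standard graded algebra $R$ is \emph{Koszul} if $\Tor_i^R(K,K)$ is concentrated in degree $i$ for every $i$. Peeva, Reiner, and Sturmfels~\cite{PRS} showed that $K[A]$ is Koszul if and only if every interval in the divisibility order on the semigroup generated by $A$ is Cohen--Macaulay over $K$, and they gave conditions under which these intervals are shellable. This leads to the question of whether the Koszul property of $K[A]$ depends only on $A$. The Betti numbers of toric rings can depend on $K$~\cite{BH}, and so can the Koszul property of general algebras (see, e.g.,~\cite{DV}), but we know of no earlier toric example of the latter. Our construction supplies many.

\begin{theorem}\label{thm:koszul}
Let $J$ be a nonzero proper monomial ideal in $n \geq 2$ variables that is generated in a single degree. Then there is a configuration $A \subseteq \Z^{n+2}$ such that, for every field $K$, the ring $K[A]$ is Koszul if and only if $J$ has a linear resolution over $K$.
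\end{theorem}

\begin{corollary}\label{cor:primes}
For every finite set $\Pi$ of primes, there is a configuration $A$ such that $K[A]$ is Koszul if and only if the characteristic of $K$ is not in $\Pi$.
\end{corollary}

A shellable interval is Cohen--Macaulay over every field. So there are Koszul toric rings over $\mathbb{Q}$ whose semigroups have non-shellable intervals.

Throughout, $[a,b]$ denotes an interval of integers.

\section{The main construction}

In this section we prove Theorem~\ref{thm:shifts}. The key idea comes from the work of Fox, Kravitz, and Zhang~\cite{FKZ} on prescribing the differences $|hA|-|hB|$. They take the union of $\{0,1\}$ with a long block from which some holes have been removed. The holes disappear as soon as a sum uses two elements of the block. They therefore affect only the sums that use the block exactly once, where holes of different lengths make separate, easily computed contributions.

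We replace $\{0,1\}$ by the variables of a polynomial ring $S$ and let the holes describe an $S$-module. The counting identity of~\cite{FKZ} then becomes an exact sequence, which passes the syzygies of this module to the toric ring. Most of the work lies in showing that the block contributes only linear syzygies.

There is a related mechanism in the Rees-like algebras $S[Jt,t^2]$ of McCullough and Peeva~\cite{MP}. Their defining equations, however, have degree more than twice that of the generators of $J$, and this would hide the jumps that we wish to create.

We use the following notation. If $V$ is a space of degree-$1$ elements acting on a graded module $N$, then $H_i(V;N)$ is the homology of the Koszul complex $\Lambda^\bullet V \otimes N$. Thus $H_i(V;N)=\Tor_i^{\operatorname{Sym} V}(N,K)$. Set
$$\rho_i(V;N):=\max\{m-b: b \leq i \text{ and } H_b(V;N)_m \neq 0\}.$$
Adding one element $y$ to $V$ gives exact sequences
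$$H_b(V;N)_m \to H_b(V+Ky;N)_m \to H_{b-1}(V;N)_{m-1},$$
so
\begin{equation}\label{eq:enlarge}
\rho_i(V';N) \leq \rho_i(V;N) \quad \text{whenever } V \subseteq V'.
\end{equation}

\subsection{The block and its holes}\label{sec:setup}

Fix integers $g \geq 3$ and $\nu \geq 1$, and set
$$L:=(\nu+1)g, \qquad Z:=\{g,2g,\ldots,\nu g\}, \qquad W:=[0,L] \setminus Z.$$
Each $z \in Z$ is the sum of $1 \in W$ and $z-1 \in W$. Since $0 \in W$ and $W=L-W$, it follows that $W+W=[0,2L]$. Adding $\{0,L\}$ repeatedly gives
\begin{equation}\label{eq:fill}
jW=[0,jL] \quad \text{for all } j \geq 2.
\end{equation}
Let $B:=K[\sigma\tau^w: w \in W]$, graded by the exponent of $\sigma$.

Next fix $n \geq 2$ and $d \geq 1$. Let $S:=K[x_1,\ldots,x_n]$ and $\m:=(x_1,\ldots,x_n)$. For each $z \in Z$ choose a nonzero monomial ideal $J_z \subseteq S$ generated in degree $d$, and for $z \in W$ put $J_z:=\m^d$. Our set $A \subseteq \Z^{n+2}$ consists of the exponent vectors of the monomials
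$$x_1,\ldots,x_n \quad \text{and} \quad u\sigma\tau^z \quad (z \in [0,L],\ u \in J_z \text{ a monomial of degree } d).$$
All of them have degree $1$ if we assign degrees $1$, $1-d$, $0$ to $x_c$, $\sigma$, $\tau$, respectively. Hence $A$ is a configuration. Let $R:=K[A]$, and let $T \subseteq R$ be the subring obtained by omitting the generators with $z \in Z$.

A superscript $(j)$ will indicate the part in which $\sigma$ has exponent $j$. We have $T^{(j)}=\m^{jd} \otimes B_j$, and \eqref{eq:fill} shows that $R^{(j)}=T^{(j)}$ for all $j \neq 1$. Also $R^{(1)}=T^{(1)} \oplus N$ as $S$-modules, where
$$N:=\bigoplus_{z \in Z} J_z\, \sigma\tau^z$$
is generated in degree $1$. We obtain an exact sequence of graded $T$-modules
\begin{equation}\label{eq:main}
0 \to T \to R \to N \to 0,
\end{equation}
in which $T$ acts on $N$ through the projection $T \to T^{(0)}=S$.

\subsection{The one-dimensional block}

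We first show that well-spaced holes do not disturb the early syzygies of $B$. For a single hole, much more precise results are due to Park~\cite{Park}.

\begin{lemma}\label{lem:curve}
If $g \geq 2p+3$, then $\rho_p(B_1;B) \leq 1$.
\end{lemma}

\begin{proof}
Let $\overline{B}:=K[\sigma\tau^z: z \in [0,L]]$. This ring is free over $K[\sigma,\sigma\tau^L]$ with basis $1,\sigma\tau,\ldots,\sigma\tau^{L-1}$, so \eqref{eq:enlarge} gives $\rho_i(B_1;\overline{B}) \leq 1$ for all $i$. By \eqref{eq:fill}, the quotient $Q:=\overline{B}/B$ is concentrated in degree $1$, with basis $\{\sigma\tau^z: z \in Z\}$. For $m \geq i+2$ we therefore have an exact sequence
$$H_{i+1}(B_1;\overline{B})_m \to (\Lambda^{i+1}B_1 \otimes Q)_m \to H_i(B_1;B)_m \to 0.$$
The middle term vanishes unless $m=i+2$. It suffices to show that the first map is onto when $m=i+2$ and $i \leq p$.

Write $e_w$ for the exterior generator corresponding to $\sigma\tau^w$. Take distinct $w_0,\ldots,w_i \in W$ and take $z \in Z$. If $w_c<L$, choose $\delta_c \in \{1,2\}$ with $w_c+\delta_c \in W$. If $w_c=L$, set $\delta_c:=-(2p+1)$, so that again $w_c+\delta_c \in W$. At most one $\delta_c$ is negative, and it outweighs all of the others together. Thus the sum $\delta$ of any nonempty subfamily of the $\delta_c$'s satisfies $0<|\delta| \leq 2p+2<g$, and in particular $z-\delta \in W$.

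In the Koszul complex $\Lambda^\bullet B_1 \otimes K[\sigma,\tau^{\pm 1}]$, consider
$$\sigma\tau^z \bigwedge_{c=0}^i \left(e_{w_c}-\tau^{-\delta_c}e_{w_c+\delta_c}\right).$$
This is a cycle because each factor is a cycle. On expanding, we obtain the term $e_{w_0} \wedge \cdots \wedge e_{w_i} \otimes \sigma\tau^z$, and every other term has its coefficient in $B_1$. So the cycle has coefficients in $\overline{B}_1$ and maps to $e_{w_0} \wedge \cdots \wedge e_{w_i} \otimes \sigma\tau^z$ in $\Lambda^{i+1}B_1 \otimes Q$. These elements span $\Lambda^{i+1}B_1 \otimes Q$.
\end{proof}

\subsection{The full block}

To pass from $B$ to $T$, we work on $X:=\mathbb{P}^{n-1}=\operatorname{Proj} S$. A coherent sheaf $\cF$ on $X$ is \emph{$a$-regular} if $H^q(\cF(a-q))=0$ for all $q \geq 1$. Mumford's theorem~\cite[Lecture 14]{Mum} says that $\cF$ is then $m$-regular for every $m \geq a$, and that $H^0(\cF(m)) \otimes S_1 \to H^0(\cF(m+1))$ is onto for every $m \geq a$.

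Let $\cM_e$ denote the kernel of the evaluation map $S_e \otimes \cO \to \cO(e)$. The next lemma is a variant of a vanishing theorem of Green~\cite{Green}. We include a proof that works in all characteristics, modeled on an argument of Bruns, Conca, and R\"omer~\cite{BCR}.

\begin{lemma}\label{lem:green}
Let $k \geq 0$ and $\cM:=\cM_1 \oplus \cM_d^{\oplus k}$.
\begin{enumerate}
\item For every $a \geq 0$, the bundle $\Lambda^a\cM$ is $a$-regular.
\item If $q \geq 2$ and $a \leq d$, then $H^q(\Lambda^a\cM)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we induct on $n$, starting from the trivial case $n=1$. Put $V:=S_1 \oplus S_d^{\oplus k}$ and $\cE:=\cO(1) \oplus \cO(d)^{\oplus k}$. Then $\cF:=\Lambda^a\cM$ is the kernel of the contraction $\Lambda^aV \otimes \cO \to \Lambda^{a-1}V \otimes \cE$. Write $[u]$ for the basis vector of a given summand of $V$ corresponding to a monomial $u$. Split $V=V' \oplus V''$, where $V''$ is spanned by the $[u]$ with $x_n \mid u$ and $V'$ is spanned by the others. On the hyperplane $Y:=\{x_n=0\}$ we have $\cM|_Y=\cM' \oplus (V'' \otimes \cO_Y)$, where $\cM'$ is the analogue of $\cM$ on $Y$. Hence
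$$\cF|_Y=\bigoplus_{b} \Lambda^{a-b}\cM' \otimes \Lambda^bV''$$
is $a$-regular by induction.

We claim that $H^0(\cF(m)) \to H^0(\cF|_Y(m))$ is onto for $m \geq a$. By induction and Mumford's theorem, the target is spanned by products of
\begin{itemize}
\item a section of $\Lambda^{a-b}\cM'(a-b)$,
\item $b$ sections of the form $x_c[x_nu]$ with $c<n$, and
\item a monomial of degree $m-a$.
\end{itemize}
The first factor is an element of $\Lambda^{a-b}V' \otimes K[x_1,\ldots,x_{n-1}]$ that is killed by contraction, so the same expression defines a section on $X$. The section $x_c[x_nu]$ lifts to $x_c[x_nu]-x_n[x_cu] \in H^0(\cM(1))$. This proves the claim.

Now consider $0 \to \cF(m-1) \to \cF(m) \to \cF|_Y(m) \to 0$. The map $H^q(\cF(m-1)) \to H^q(\cF(m))$ is injective whenever $m-1 \geq a-q$. For $q=1$ this follows from the claim, and for $q \geq 2$ it follows from the regularity of $\cF|_Y$. Serre vanishing gives (1).

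For (2) we induct on $k$. When $k=0$, the bundle $\Lambda^a\cM_1=\Omega_X^a(a)$ has no higher cohomology. When $k \geq 1$, write $\cM=\cM^- \oplus \cM_d$ and consider a summand $\Lambda^{a-b}\cM^- \otimes \Lambda^b\cM_d$ of $\Lambda^a\cM$. The case $b=0$ is covered by induction. For $b \geq 1$, tensor the exact sequence
$$0 \to \Lambda^b\cM_d \to \Lambda^bS_d \otimes \cO \to \Lambda^{b-1}\cM_d(d) \to 0$$
with $\Lambda^{a-b}\cM^-$. The middle term has no $H^q$ by induction. The last term is a summand of $\Lambda^{a-1}\cM(d)$, so it has no $H^{q-1}$ by (1). Therefore the first term has no $H^q$.
\end{proof}

\begin{lemma}\label{lem:block}
If $g \geq 2p+3$ and $d \geq p+n$, then $\rho_p(T_1;T) \leq 1$.
\end{lemma}

\begin{proof}
Fix $i \leq p$ and $m \geq i+2$; we must show that $H_i(T_1;T)_m=0$. We use a form of the Kempf--Lascoux--Weyman technique~\cite{Wey}. The sheaves
$$\cT_l:=\bigoplus_{\substack{h,j \geq 0\\ h+j=l}} \cO(h+jd) \otimes B_j$$
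form a graded $\cO$-algebra. They satisfy $H^0(\cT_l)=T_l$ and have no higher cohomology. Thus $H_i(T_1;T)_m$ is the hypercohomology group $\mathbb{H}^{-i}$ of the Koszul complex of sheaves $\Lambda^\bullet T_1 \otimes \cT_{m-\bullet}$.

The kernel of $T_1 \otimes \cO \to \cT_1$ is $\cM=\cM_1 \oplus \cM_d^{\oplus |W|}$. Filter the complex by the number of exterior factors that lie in $\cM$. The differential kills $\cM$, so this is a filtration by subcomplexes. Its $a$-th graded piece is
$$\Lambda^a\cM \otimes \left(\Lambda^{\bullet}\cT_1 \otimes \cT_{m-a-\bullet}\right),$$
with homological degrees raised by $a$.

To understand the complex in parentheses, adjoin a variable $x_0$ to $B$ and take the degree-$(m-a)$ part of the Koszul complex of $B[x_0]$ with respect to $B_1 \oplus Kx_0$. It splits into strands according to the degree $h$ in $x_0$ and the remaining degree $j=m-a-h$. The complex in parentheses is the direct sum of these strands, each tensored with its line bundle $\cO(h+jd)$. The strands with $h>0$ are exact, and the strand with $h=0$ has homology $H_\bullet(B_1;B)_{m-a}$. It therefore suffices to show that
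\begin{equation}\label{eq:terms}
H^q\big(\Lambda^a\cM((m-a)d)\big) \otimes H_b(B_1;B)_{m-a}=0
\end{equation}
whenever $0 \leq a \leq m$, $b \geq 0$, and $a+b-q=i$. We may assume that $0 \leq q \leq n-1$, so that $a \leq p+n-1 \leq d$. There are three cases.
\begin{enumerate}
\item If $q=0$, then $b \leq p$ and $m-a \geq b+2$. The second factor of \eqref{eq:terms} vanishes by Lemma~\ref{lem:curve}.
\item If $q \geq 1$ and $a<m$, then $(m-a)d \geq a$. The first factor vanishes by Lemma~\ref{lem:green}(1).
\item If $a=m$, then $q=m+b-i \geq 2$. The first factor vanishes by Lemma~\ref{lem:green}(2). \qedhere
\end{enumerate}
\end{proof}

\subsection{Choosing the holes}

An interval-shaped hole, as in~\cite{FKZ}, corresponds to the ideal $(x_1^r,x_2^r)$ and produces a generator of high degree in $I_A$. To produce a jump later in the resolution, we use a simplex-shaped hole. The corresponding ideals are truncations of complete intersections, which also appear in the work of Dao and Eisenbud~\cite{DE} on partially linear resolutions.

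\begin{proof}[Proof of Theorem~\ref{thm:shifts}]
Set $r_i:=\ell_i-i$, so that $1 \leq r_1 \leq \cdots \leq r_p$, and set $d_i:=i(r_i-1)+1$. We apply the construction of Section~\ref{sec:setup} with
$$n:=p+1, \qquad \nu:=p, \qquad g:=2p+3, \qquad d:=\max\{2p+1,d_p\}.$$
For $1 \leq i \leq p$, let $I_i:=(x_1^{r_i},\ldots,x_{i+1}^{r_i})$ and $I_i':=I_i \cap \m^{d_i}$. Since $d_i \geq r_i$, the ideal $I_i'$ is generated in degree $d_i$. We take
$$J_{ig}:=x_1^{d-d_i}I_i'.$$
The corresponding summand $N_i$ of $N$ is a copy of $I_i'$ with all degrees lowered by $d_i-1$.

We first compute the top degrees of the syzygies of $N_i$. The module $I_i/I_i'$ lives in degrees less than $d_i$, so the long exact sequence gives
$$H_b(S_1;I_i')_m \cong H_b(S_1;I_i)_m \quad \text{for all } m>b+d_i.$$
The ideal $I_i$ is generated by a regular sequence. Hence $H_b(S_1;I_i)$ vanishes for $b>i$, and for $b \leq i$ it is nonzero and concentrated in degree $(b+1)r_i$. This degree is at most $b+d_i$ if $b<i$, and it equals $i+d_i+r_i-1$ if $b=i$. It follows that $H_b(S_1;N_i)$ lives in degrees at most $b+1$ for $b \neq i$, and that $H_i(S_1;N_i)$ has top degree exactly $i+r_i$. (When $r_i=1$, the last statement holds because $I_i'=I_i$.) Since the $r_i$'s are nondecreasing, we conclude that
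\begin{equation}\label{eq:holes}
\rho_i(S_1;N)=r_i \quad \text{and} \quad H_i(S_1;N)_{\ell_i} \neq 0
\end{equation}
for each $1 \leq i \leq p$.

For the upper bound on $t_i(R)$, combine \eqref{eq:enlarge}, \eqref{eq:main}, Lemma~\ref{lem:block}, and \eqref{eq:holes} to get
$$\rho_i(R_1;R) \leq \rho_i(T_1;R) \leq \max\{\rho_i(T_1;T),\rho_i(T_1;N)\} \leq \max\{1,\rho_i(S_1;N)\}=r_i.$$
Thus $t_i(R) \leq i+r_i=\ell_i$.

For the lower bound, consider the direct summand of the Koszul complex $\Lambda^\bullet R_1 \otimes R$ in which the total exponent of $\sigma$ is $1$. It contains the subcomplex $\Lambda^\bullet S_1 \otimes R^{(1)}$, with quotient $R_1^{(1)} \otimes \Lambda^{\bullet-1}S_1 \otimes S$. This quotient has homology only in homological degree $1$. So for every $i \geq 1$, the map
$$H_i(S_1;R^{(1)}) \to H_i(R_1;R)$$
is injective. As $N$ is a summand of the $S$-module $R^{(1)}$, we obtain $t_i(R) \geq \ell_i$ from \eqref{eq:holes}. The set $A \subseteq \Z^{p+3}$ was defined without reference to $K$, so the proof is complete.
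\end{proof}

\section{The role of the characteristic}

In this section we prove Theorem~\ref{thm:koszul} and Corollary~\ref{cor:primes}. We keep the notation of Section~\ref{sec:setup} and now take $g=3$ and $\nu=1$, so that
$$Z=\{3\} \quad \text{and} \quad W=\{0,1,2,4,5,6\}.$$
The parameters $n$ and $d$ are arbitrary. The Koszul property of rings with a single hole, such as $B$, has been studied by Caviglia~\cite{Cav} and Vu~\cite{Vu}. We need it for the larger ring $T$.

\begin{lemma}\label{lem:groebner}
The ring $T$ is Koszul over every field.
\end{lemma}

\begin{proof}
An algebra whose defining ideal has a quadratic Gr\"obner basis is Koszul (see~\cite{CDR}), so we exhibit such a basis.

Give the elements $0,1,2,4,5,6$ of $W$ the weights $\omega=0,1,1,1,3,0$, respectively. Call the left-hand pairs in the list
\begin{gather*}
1+1=0+2, \qquad 2+2=0+4, \qquad 4+4=2+6, \qquad 5+5=4+6,\\
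0+5=1+4, \qquad 1+5=0+6, \qquad 2+4=0+6, \qquad 2+5=1+6
\end{gather*}
\emph{bad}. In each case the right-hand pair has smaller total weight. A multiset in $W$ with no bad pair is either one of
$$\emptyset,\ \{1\},\ \{2\},\ \{1,2\},\ \{4\},\ \{1,4\}$$
together with some $0$'s and $6$'s, or one of $\{5\},\{4,5\}$ together with some $6$'s. The first six types have different sums modulo $6$. Among multisets of a given size, the last two types have larger sums than the types $\{1,4\},\{1,2\}$ with the same respective residues. So a multiset with no bad pair is determined by its size and its sum.

Present $T$ using the variables $x_c$ and a variable $y_{u,z}$ for each generator $u\sigma\tau^z$. View $u$ as a multiset of $d$ indices, and let $\Sigma(u)$ be their sum. Give $x_c$ the weight $0 \in \Z^4$, and give $y_{u,z}$ the weight
$$\big(\omega(z),\ \Sigma(u),\ -z\Sigma(u),\ -\Sigma(u)^2\big).$$
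Order monomials first by degree, then lexicographically by total weight, and then by any fixed term order. Each of the following quadratic monomials has the same image in $T$ as a smaller one.
\begin{enumerate}
\item The monomial $y_{u,z}y_{u',z'}$, where the pair $z,z'$ is bad. Replacing the pair as above lowers the first coordinate of the weight.
\item The monomial $x_cy_{u,z}$, where $c<\max u$. Exchanging $c$ and $\max u$ fixes the first coordinate and lowers the second.
\item The monomial $y_{u,z}y_{u',z'}$, where $(z,\Sigma(u)) \leq (z',\Sigma(u'))$ lexicographically and $\max u>\min u'$. Exchanging $\max u$ and $\min u'$ fixes the first two coordinates. It lowers the third if $z<z'$, and it fixes the third and lowers the fourth if $z=z'$.
\end{enumerate}
Hence all of these monomials lie in the initial ideal.

Now take a monomial that is divisible by none of them. List its $y$-factors in increasing order of $(z,\Sigma(u))$, followed by its $x$-factors in increasing order of index. By (1), the list of $z$'s has no bad pair, so it is determined by the image of the monomial in $T$. By (2) and (3), writing out the $u$'s in turn (each in sorted order) and then the indices of the $x$-factors gives a nondecreasing sequence. This sequence is also determined by the image. Such monomials therefore have distinct images in $T$, and so the quadratic monomials above generate the initial ideal.
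\end{proof}

The remaining steps are standard change-of-rings arguments, for which we refer to Herzog~\cite{Her}, Blum~\cite{Blum}, and Polishchuk and Positselski~\cite[Chapter 2]{PP}. We give the details in the form that we need.

\begin{proof}[Proof of Theorem~\ref{thm:koszul}]
Let $d$ be the degree of the generators of $J$, and take $J_3:=J$. Then $N$ is a copy of $J$ shifted to be generated in degree $1$.

Let $U$ be either $T$ or $R$. There are maps $S \to U \to S$ whose composite is the identity. Let $F$ be the minimal free resolution of $S$ over $U$. If $G$ is the minimal free resolution over $S$ of a graded $S$-module $E$, then $G \otimes_S F$ is a minimal complex of free $U$-modules that is quasi-isomorphic to $G$. So it is the minimal free resolution of $E$ over $U$. Taking $E=K$ shows that $U$ is Koszul if and only if $F$ is linear, meaning that each $F_i$ is generated in degree $i$.

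Suppose first that $R$ is Koszul, and take $U=R$. Then $F$ is linear, and $\cdots \to F_2 \to F_1$ resolves $\bigoplus_{j \geq 1}R^{(j)}$. This resolution is also graded by the exponent of $\sigma$, and all of its generators have exponent at least $1$. Its exponent-$1$ part is therefore a linear free resolution of $R^{(1)}$ over $S$. Since $N$ is a summand of $R^{(1)}$, the ideal $J$ has a linear resolution.

Suppose conversely that $J$ has a linear resolution, and take $U=T$. By Lemma~\ref{lem:groebner}, the resolution $F$ is linear. Taking $E=N$ shows that $\Tor_b^T(N,K)$ is concentrated in degree $b+1$. By \eqref{eq:main}, the finite-dimensional $R$-module
$$C_b:=\Tor_b^T(R,K)$$
lives in degrees at most $b+1$ for every $b \geq 0$.

We show by induction on $i$ that $\Tor_i^R(K,K)$ lives in degrees at most $i$; the case $i=0$ is clear. Consider the spectral sequence
$$E^2_{a,b}=\Tor_a^R(C_b,K) \Longrightarrow \Tor_{a+b}^T(K,K).$$
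For $a<i$, the inductive hypothesis shows that $E^2_{a,b}$ lives in degrees at most $a+b+1$. The differentials leaving position $(i,0)$ land in positions $(i-b-1,b)$ with $b \geq 1$, and these live in degrees at most $i$. So does $E^\infty_{i,0}$, because $T$ is Koszul. Hence $\Tor_i^R(C_0,K)=E^2_{i,0}$ lives in degrees at most $i$.

Finally, the kernel $C'$ of the surjection $C_0 \to K$ is concentrated in degree $1$. In the exact sequence
$$\Tor_i^R(C_0,K) \to \Tor_i^R(K,K) \to \Tor_{i-1}^R(C',K),$$
both outer terms live in degrees at most $i$. This completes the induction, and $R$ is Koszul.
\end{proof}

For the corollary we combine two classical results. Let $\Delta$ be a connected, pure, two-dimensional simplicial complex on $n \geq 4$ vertices whose vertex links are connected. Let $J_\Delta$ be generated by the monomials $\prod_{c \notin f}x_c$, where $f$ ranges over the facets of $\Delta$. Eagon and Reiner~\cite{ER} showed that $J_\Delta$ has a linear resolution over $K$ if and only if $\Delta$ is Cohen--Macaulay over $K$. By Reisner's criterion~\cite{Rei}, this happens if and only if the simplicial homology group $H_1(\Delta;K)$ vanishes.

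\begin{proof}[Proof of Corollary~\ref{cor:primes}]
Let $m$ be the product of the primes in $\Pi$. Attach a disc to a circle along an $m$-fold covering map, and let $\Delta$ be a triangulation of the resulting space with at least four vertices. Then $\Delta$ satisfies the hypotheses above, and $H_1(\Delta;K) \cong K/mK$. This group vanishes exactly when the characteristic of $K$ is not in $\Pi$. Now apply Theorem~\ref{thm:koszul} to $J_\Delta$.
\end{proof}

For example, the six-vertex triangulation of the real projective plane gives a set of $6+6 \cdot 56+10=352$ points in $\Z^8$ whose toric ring is Koszul in every characteristic except $2$.

\section{Further questions}

Our counterexamples are not normal, because the holes lie in the normalization. We do not know whether \eqref{eq:subadd} holds for normal toric rings, or whether their Koszul property can depend on the field.

The construction of~\cite{FKZ} takes place in the integers, whereas ours uses more dimensions as $p$ grows. It would be interesting to decide whether Theorem~\ref{thm:shifts} and Corollary~\ref{cor:primes} hold for projective monomial curves, that is, for configurations $\{1\} \times A$ with $A \subseteq \Z$.

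There is also the matter of size. The proof of Theorem~\ref{thm:shifts} gives $|A| \ll_p \ell_p^{\,p}$, so a toric ideal generated by quadrics can have $t_2 \gg |A|^{1/2}$. How quickly can $t_2$ grow with $|A|$ for such ideals?

\end{document}
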